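\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The pits effect and the least number of zeroes\\ of entire functions of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(z)=\sum_{n\ge0}\omega_n z^n/n!$, and let $n_F(R)$ count the zeroes of $F$ in $\{|z|\le R\}$. When $\omega$ takes finitely many values, we prove that \emph{the zeroes are equidistributed if and only if $\omega$ has no long periodic blocks}. For such sequences we also find the sharp constant, $1/\pi$, in the Hadassi--Sodin extension of Carlson's theorem. For integer sequences of polynomial growth that obey no short linear recurrences, \emph{equidistribution persists down to the scale $R^{2/3}$}, up to a logarithmic factor, and the exponent $2/3$ is optimal. This covers the M\"obius function, for which even the leading term was known only under the binary Chowla conjecture.

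For sequences with $0<c\le|\omega_n|\le C$, we prove that \emph{either $F$ is an exponential function or $n_F(R)\log R/\sqrt R\to\infty$}, and that the divergence can be arbitrarily slow along a sequence of radii. This answers a question of Hadassi and Sodin in the negative and gives the exact threshold.
\end{abstract}

\section{Introduction}

This paper is about the zeroes of entire functions
\[
F(z)=\sum_{n\ge0}\omega_n\frac{z^n}{n!}
\]
whose multipliers $\omega_n$ are restricted mainly through the values they may take. We ask when the zeroes are equidistributed, on what scale, and how few of them there can be. We write $n_F(K)$ for the number of zeroes in a set $K$, with multiplicities, and use $n_F(R)$ and $n_F(R;\theta_1,\theta_2)$ when $K$ is the disk $\{|z|\le R\}$ or its sector $\theta_1\le\arg z<\theta_2$.

Littlewood and Offord \cite{LO} discovered that series with random signs display the \emph{pits effect}: $|F|$ is nearly as large as possible outside small, evenly spread pits. For our functions this is expressed by
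\begin{equation}\label{pits}
t^{-1}\log|F(tz)|\to|z|\quad\text{in }L^1_{\rm loc}(\bC),\qquad t\to\infty .
\end{equation}
The effect was later found for many special sequences, see \cite{EO,BNS}. Benatar, Borichev, and Sodin \cite{BBS1} unified most of these results by proving \eqref{pits} for sequences that have binary correlations and no spectral gaps. In \cite{BBS2} they passed to local scales. Their method needs the correlations to be known. Thus for the M\"obius function, a case that goes back to L\'evy \cite{Levy}, it gives \eqref{pits} only under the binary Chowla conjecture.

Without such information, lower bounds for the number of zeroes are available. Extending a theorem of Carlson, Hadassi and Sodin \cite{HS} proved that if $|\omega_n|=1$ and $F$ is not an exponential function, then $\liminf n_F(R)/R\ge c$ with an absolute $c>0$. They left open the sharp value of $c$.

Our first result settles both matters for sequences with finitely many values. We say that $\omega$ has \emph{long periodic blocks} if, for some $q\ge1$ and $\eps>0$, it is $q$-periodic on $[N,(1+\eps)N]$ for infinitely many integers $N$.

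\begin{theorem}\label{T1}
Suppose that $\omega\not\equiv0$ takes finitely many complex values.

\smallskip\noindent{\rm(i)} The following are equivalent:

{\rm(a)} $\omega$ has no long periodic blocks;

{\rm(b)} relation \eqref{pits} holds;

{\rm(c)} $n_F(R;\theta_1,\theta_2)\sim(\theta_2-\theta_1)R/(2\pi)$ whenever $0<\theta_2-\theta_1\le2\pi$;

{\rm(d)} $n_F(R)\sim R$.

\smallskip\noindent{\rm(ii)} If no $\omega_n$ vanishes and $\omega$ is not periodic, then
\begin{equation}\label{onepi}
\liminf_{R\to\infty}\frac{n_F(R)}R\ge\frac1\pi .
\end{equation}
If $|\omega_n|=1$ for all $n$, then \eqref{onepi} holds unless $F$ is an exponential function.
\end{theorem}

The function $e^z-2$, whose multipliers are $-1,1,1,\dots$, gives equality in \eqref{onepi}. For unimodular sequences with infinitely many values the sharp constant remains unknown.

Condition (a) is usually easy to check. The M\"obius and Liouville functions satisfy it because, for large $N$, the interval $[N,(1+\eps)N]$ contains both a prime and a square congruent to $1$ modulo $q$. So do the base-$b$ digits of any irrational algebraic number $\alpha$. Indeed, a periodic block puts $b^N(b^q-1)\alpha$ within $O(b^{-\eps N})$ of an integer, and by Ridout's theorem \cite{Ridout} this happens for finitely many $N$ only.

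\medskip
For integer multipliers we obtain a local law. We say that $\omega$ \emph{obeys a recurrence of order $d$ on an interval $I$} if there are complex numbers $p_0,\dots,p_d$, not all zero, such that $\sum_k p_k\omega_{n+k}=0$ whenever $[n,n+d]\subset I$. Let $\gamma=(2\pi)^{-1}{\rm d}r\,{\rm d}\theta$ be the Riesz measure of $|z|$, and let $X_{+H}$ be the $H$-neighbourhood of a set $X$.

\begin{theorem}\label{T2}
Let $\omega_n\in\bZ[i]$ and $|\omega_n|\le(n+2)^A$, where $A\ge0$, and fix a constant $C_0$ that is sufficiently large in terms of $A$. Let $R\ge3$,
\[
C_0R^{2/3}\log^{1/3}R\le H\le R/100,\qquad d=\bigl\lfloor C_0(R/H)^2\log R\bigr\rfloor .
\]
Suppose that $\omega$ obeys no recurrence of order $d$ on any interval of length $H$ in $[R/2,3R]$. Then, for every Borel set $K\subset\{R\le|z|\le2R\}$,
\begin{equation}\label{local}
|n_F(K)-\gamma(K)|\le C(A)\,\gamma\bigl((\partial K)_{+H}\bigr).
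\end{equation}
\end{theorem}

Call $\omega$ \emph{linearly repetitive} if, for some $C$ and all $m$, each word of length $m$ that occurs in $\omega$ occurs in every block of length $Cm$. Sequences generated by primitive substitutions have this property \cite{DHS}.

\begin{corollary}\label{C3}
Let $\omega$ be an integer sequence of polynomial growth. Suppose that one of the following holds:

\smallskip\noindent{\rm(i)} $\omega$ is supported on the square-free integers, and its support meets the interval $[N,N+N^{2/3}]$ for every large $N$;

\smallskip\noindent{\rm(ii)} $\omega$ is linearly repetitive and not eventually periodic.

\smallskip\noindent Then \eqref{local} holds for all large $R$ with $H=R^{2/3}\log^2R$. In particular,
\[
n_F(R;\theta_1,\theta_2)=\frac{\theta_2-\theta_1}{2\pi}\,R+O\bigl(R^{2/3}\log^2R\bigr).
\]
\end{corollary}

Case (i) includes the M\"obius function $\mu$, its square, \emph{every} choice of signs on the square-free integers, and, by Ingham's bound for prime gaps, the indicator of the primes. Case (ii) includes the Thue--Morse and Golay--Rudin--Shapiro sequences.

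The paper \cite{BBS2} treats more general weights than $1/n!$. For our weight, it reaches the scale $Re^{-c\sqrt{\log R}}$ for the Thue--Morse sequence, $R^{19/21+\eps}$ for $\mu^2$, $R^{5/6+\eps}$ for almost every random multiplicative function, and $R^{2/3+\eps}$ for the Golay--Rudin--Shapiro sequence.

The proofs of Theorems \ref{T1} and \ref{T2} use no correlations. A wide pit near the circle $|z|=R$ creates an almost exact spectral gap for the block of $\omega$ around $n=R$. To this block we apply finite versions of the arguments behind Szeg\H o's theorem on power series with finitely many distinct coefficients \cite{Szego} and the P\'olya--Carlson theorem on integer power series \cite{Carlson}. For stationary random sequences, the link between spectral gaps and periodicity appears in \cite{BNS}.

\medskip
Our last result concerns multipliers that are only bounded above and below. Hadassi and Sodin \cite[Theorem~2]{HS} proved that $F$ is then an exponential function if $n_F(R)=o(\sqrt R)$. By an argument of Nazarov, they reached the same conclusion if $n_F(R_j)=O(R_j^{1/2-\eps})$ along a sequence $R_j\to\infty$. They asked whether $\liminf n_F(R)/\sqrt R=0$ is enough. It is not, and the threshold lies exactly one logarithm lower.

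\begin{theorem}\label{T4}
{\rm(i)} Let $0<c\le|\omega_n|\le C<\infty$ for all $n$. If $F$ is not an exponential function, then
\[
\lim_{R\to\infty}\frac{n_F(R)\log R}{\sqrt R}=\infty .
\]
{\rm(ii)} For every $\eps>0$ and every function $\psi(R)\to\infty$, there is a real sequence with $|\omega_n-1|\le\eps$ such that $F$ is not an exponential function and
\[
\liminf_{R\to\infty}\frac{n_F(R)\log R}{\psi(R)\sqrt R}=0 .
\]
\end{theorem}

Part (i) sharpens Nazarov's argument. The final section contains two examples. The first proves part (ii), and the second shows that the exponent $2/3$ in Theorem~\ref{T2} cannot be lowered.

\paragraph{Notation}
\begin{itemize}
\item $M_f(r)=\max_{|z|=r}|f(z)|$ and $f^*(z)=\overline{f(\bar z)}$.
\item $\bT$ is the unit circle, and $D(z,r)$ is the open disk with center $z$ and radius $r$.
\item $C$ and $c$ are positive constants that may differ at each occurrence. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$.
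\item $\log_\pm x=\max\{\pm\log x,0\}$.
\end{itemize}

\section{Finitely many values}

Here we prove Theorem \ref{T1}. Set $u_t(z)=t^{-1}\log|F(tz)|$. These subharmonic functions satisfy $u_t\le|z|+O(1/t)$ and $\max_{|z|\le1}u_t\ge-O(1/t)$. By the compactness theorem and Hartogs' lemma \cite[Theorem~4.1.9]{H}, every sequence $t_j\to\infty$ has a subsequence along which $u_{t_j}$ converges in $L^1_{\rm loc}$ to a subharmonic function $u\le|z|$, and then
\begin{equation}\label{hartogs}
\limsup_{j\to\infty}\,\max_X\,(u_{t_j}-|z|)\le\max_X\,(u-|z|)
\end{equation}
for each compact set $X$. The Riesz measures converge weakly as well. We call $u$ a \emph{limit function}, and we pass to further subsequences freely.

\subsection{A pit forces periodicity}

We begin with the classical Chebyshev construction for a circular arc.

\begin{lemma}\label{cheb}
Let $J\subset\bT$ be an open arc of length $2\delta\le2$, and let $\kappa=\cos(\delta/2)$. For each $k\ge0$ there is a monic polynomial $Q_k$ of degree $k$ such that $|Q_k|\le2\kappa^k$ on $\bT\setminus J$ and $|Q_k|\le2\kappa^ke^{k\delta}$ on $\bT$.
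\end{lemma}

\begin{proof}
We may assume that $J$ is centered at $1$. Take $Q_0=1$ and
\[
Q_k(e^{i\theta})=2\kappa^ke^{ik\theta/2}\,T_k\bigl(\kappa^{-1}\cos(\theta/2)\bigr),\qquad k\ge1,
\]
where $T_k(\cos x)=\cos kx$. Off $J$ the argument of $T_k$ lies in $[-1,1]$. Everywhere, the last factor is bounded by $T_k(1/\kappa)\le(\sec\frac\delta2+\tan\frac\delta2)^k\le e^{k\delta}$.
\end{proof}

\begin{lemma}\label{szego}
Let $u=\lim u_{t_j}$, and suppose that $u(r_0e^{i\theta_0})<r_0$ for some $r_0>0$. Then there are $\eps>0$ and a periodic sequence $\omega'$ such that, along a subsequence,
\begin{equation}\label{block}
\omega_n=\omega'_n\qquad\text{for }|n-r_0t_j|\le\eps t_j .
\end{equation}
\end{lemma}

\begin{proof}
By upper semicontinuity and \eqref{hartogs}, there is a small $\delta>0$ such that, for large $j$,
\[
|F(re^{i\theta})|\le e^{r-\delta t_j}\qquad\text{if } r\in I_j=[(r_0-\delta)t_j,(r_0+\delta)t_j],\quad|\theta-\theta_0|\le\delta .
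\]
For an integer $n\in I_j$, put
\[
f_n(\theta)=\frac{n!\,F(ne^{i\theta})}{(ne^{i\theta})^n}=\sum_{k\ge-n}\omega_{n+k}\chi_{n,k}e^{ik\theta},\qquad\chi_{n,k}=\frac{n!\,n^k}{(n+k)!}.
\]
Here $0<\chi_{n,k}\le1$, and $\chi_{n,k}\to1$ as $n\to\infty$ for each fixed $k$. On the arc $|\theta-\theta_0|\le\delta$ we have $f_n\to0$ as $j\to\infty$, uniformly in $\theta$ and $n\in I_j$.

Choose $\eta>0$ so that distinct values of $\omega$ differ by more than $4\eta$. Let $\phi$ be a smooth function supported in $|\theta-\theta_0|\le\delta$ and equal to $1$ for $|\theta-\theta_0|\le\delta/2$. Lemma~\ref{cheb} gives a monic polynomial $Q$ with $|Q(e^{-i\theta})|\le\frac12$ on the support of $1-\phi$. The $C^2$-norm of $(1-\phi(\theta))Q^m(e^{-i\theta})$ is $O(m^22^{-m})$. We fix $m$ so large that the moduli of its Fourier coefficients add up to less than $\eta/\sup|\omega|$.

Write $Q^m(x)=\sum_{k=0}^dp_kx^k$, with $p_d=1$. Splitting the integral
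\[
\sum_{k=0}^dp_k\omega_{n+k}\chi_{n,k}=\frac1{2\pi}\int_{-\pi}^\pi f_n(\theta)Q^m(e^{-i\theta})\,{\rm d}\theta
\]
according to $1=(1-\phi)+\phi$, we bound it by $\eta+o(1)$. Hence $|\sum_kp_k\omega_{n+k}|\le2\eta$ for all $n\in I_j$ and large $j$.

It follows that on $I_j$ any $d$ consecutive terms of $\omega$ determine the next one. There are finitely many words of length $d$, so after a bounded number of steps $\omega$ becomes periodic on $I_j$, with a bounded period. Only finitely many periodic sequences can arise in this way, and one of them occurs for infinitely many $j$.
\end{proof}

\subsection{Limit functions over a periodic block}

Write a periodic sequence as $\omega'_n=\sum_{\zeta\in\Sigma}c_\zeta\zeta^n$, where $\Sigma$ is a finite set of roots of unity and $c_\zeta\ne0$. Put
\[
h(z)=\max_{\zeta\in\Sigma}\Re(\zeta z),\qquad\ell_a(r)=a\log\frac{er}a,
\]
with the conventions $\ell_0=0$, $\ell_\infty=-\infty$, and $h=-\infty$ if $\Sigma$ is empty. Note that $\ell_a(r)<r$ for $r\neq a$, and that $u_t\to h$ if $\omega=\omega'$.

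\begin{lemma}\label{shape}
Let $u=\lim u_{t_j}$, and let \eqref{block} hold with $\omega'\ne\omega$. Then there are $0\le a<r_0<b\le\infty$ such that
\[
u(z)=\max\{h(z),\,\ell_a(|z|),\,\ell_b(|z|)\},\qquad a<|z|<b .
\]
\end{lemma}

\begin{proof}
The sequence $\xi=\omega-\omega'$ takes finitely many values. Let $A=A_j$ be the last index below $r_0t_j$ at which $\xi$ does not vanish; it exists for large $j$. Let $B=B_j\le\infty$ be the first such index above $r_0t_j$. We may assume that $A_j/t_j\to a<r_0$ and $B_j/t_j\to b>r_0$. With $t=t_j$, we have
\begin{multline*}
F(tz)=\sum_{\zeta\in\Sigma}c_\zeta e^{t\zeta z}
+\frac{(tz)^A}{A!}\sum_{k=0}^A\xi_{A-k}\frac{A(A-1)\cdots(A-k+1)}{(tz)^k}\\
+\frac{(tz)^B}{B!}\sum_{k\ge0}\xi_{B+k}\frac{(tz)^k}{(B+1)\cdots(B+k)},
\end{multline*}
where the last term is absent if $B=\infty$.

As $j\to\infty$, the first sum over $k$ stays locally bounded in $\{|z|>a\}\cup\{\infty\}$, and its value $\xi_A$ at infinity stays away from zero. Along a subsequence it therefore converges to an analytic function that is not identically zero. The same holds for the second sum over $k$ in $\{|z|<b\}$.

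By Stirling's formula, for almost every $z$ in the annulus, the terms above are of size $e^{t(s+o(1))}$, where $s$ equals $\Re(\zeta z)$, $\ell_a(|z|)$, and $\ell_b(|z|)$, respectively. For almost every $z$ these exponents are distinct, so the largest term dominates. This proves the formula almost everywhere. Both sides are subharmonic, so it holds everywhere.
\end{proof}

\subsection{Proof of part (i)}

If (a) holds, then by Lemma~\ref{szego} every limit function equals $|z|$, which is (b). If (a) fails, then \eqref{block} holds for suitable $t_j$, $r_0$, and $\omega'$. A corresponding limit function either equals $h$ or is given by Lemma~\ref{shape}. In both cases it differs from $|z|$, so (b) fails.

Convergence of the Riesz measures shows that (b) implies (c), and (c) contains (d). Finally, if (d) holds, Jensen's formula shows that the mean of each limit function $u$ over $|z|=r$ equals $r$. Since $u\le|z|$, this gives (b).\hfill$\Box$

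\medskip\noindent{\bf Remark:} The implication (a)$\Rightarrow$(b) does not depend on the exact weight. Let $F(z)=\sum\omega_na_nz^n$, where $a_n>0$ and $r_n=a_{n-1}/a_n$ is increasing and regularly varying with index $1/\rho>0$. Then $V(r)=\log\max_na_nr^n$ is regularly varying with index $\rho$, and $\log\sum a_nr^n\sim V(r)$. In Lemma~\ref{szego}, take $f_n(\theta)=F(r_ne^{i\theta})/(a_nr_n^ne^{in\theta})$. The numbers $\chi_{n,k}=a_{n+k}r_n^k/a_n$ are again at most $1$ and tend to $1$. So the same proof shows that (a) implies $V(t)^{-1}\log|F(tz)|\to|z|^\rho$.

\subsection{Proof of part (ii)}

Suppose first that $\omega$ is not periodic. Choose $t_j$ realizing the lower limit in \eqref{onepi}, with $u_{t_j}\to u$. Let $N(r)$ be the mean of $u$ over $|z|=r$. Wherever $N$ is differentiable, the Riesz mass of $u$ in $D(0,r)$ equals $rN'(r)$. Hence it suffices to prove that $N'\ge1/\pi$ almost everywhere.

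Since $N(r)\le r$, we have $N'(r)=1$ at each point of differentiability where $N(r)=r$. Near any other radius, Lemmas~\ref{szego} and \ref{shape} apply, and $\Sigma\neq\emptyset$ because no $\omega_n$ vanishes. Rotating, we assume that $h(re^{i\theta})\ge r\cos\theta$. Let $a<r<b$, excluding the at most one radius where $\ell_a=\ell_b$. Note that $\ell_a(r)\ge a\ge0$. Now $rN'(r)$ is the mean of $r\partial_ru$, and $r\partial_ru$ equals $h$, $a$, or $b$ according to which of $h$, $\ell_a$, $\ell_b$ is the largest.

If $\ell_b(r)>\ell_a(r)$, then $r\partial_ru\ge\max\{r\cos\theta,0\}$, because $b>r$. So $N'(r)\ge1/\pi$.

If $\ell_a(r)>\ell_b(r)$, put $\tau=a/r$ and define $\beta\in(0,\pi/2]$ by $\cos\beta=\tau\log(e/\tau)$. Then $r\partial_ru\ge r\cos\theta$ for $|\theta|<\beta$, and $r\partial_ru\ge a$ elsewhere. Therefore
\[
\pi N'(r)\ge\sin\beta+\tau(\pi-\beta)\ge1-\tau^2\log^2\frac e\tau+\frac\pi2\,\tau\ge1,
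\]
since $\tau\log^2(e/\tau)\le4/e<\pi/2$ on $[0,1]$.

It remains to consider a periodic unimodular $\omega$ with $|\Sigma|\ge2$. Suppose that $\Sigma$ lies in an arc of length less than $\pi$, with end-points $\zeta_1,\zeta_2\in\Sigma$. Then the frequency $\zeta_1\bar\zeta_2\neq1$ occurs exactly once in the expansion of $|\omega_n|^2$, which contradicts $|\omega_n|=1$. Thus $0$ lies in the convex hull of $\Sigma$, and $h\ge0$. After a rotation, $h(e^{i\theta})\ge\max\{\cos\theta,0\}$. Since $n_F(R)/R$ tends to the mean of $h$ over $\bT$, we get \eqref{onepi}.\hfill$\Box$

\section{Integer coefficients}

Here we prove Theorem~\ref{T2} and Corollary~\ref{C3}. With $R$, $H$, and $d$ as in the theorem, we put $\delta=H/R$ and $E=H^2/R$. Then
\begin{equation}\label{param}
E\ge R^{1/3},\qquad d\delta^2\ge\tfrac12C_0\log R,\qquad d\delta\le C_0^{-2}E,\qquad d\le C_0^{-2}H .
\end{equation}
The bounds on $H$ force $R$ to be large when $C_0$ is large. Also, $|F(z)|\lesssim R^Ae^{|z|}$ for $|z|\le3R$. In the proof of the theorem, implicit constants depend only on $A$.

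\subsection{A small polynomial with integer coefficients}

The next lemma is a uniform version of the Hilbert--Fekete estimate \cite{Fekete}.

\begin{lemma}\label{fekete}
Let $J\subset\bT$ be an open arc of length $2\delta$. There is a polynomial $P\neq0$ of degree at most $d$, with coefficients in $\bZ[i]$, such that $|P|\le R^{1-C_0/32}$ on $\bT\setminus J$ and $|P|\le e^{d\delta}$ on $\bT$.
\end{lemma}

\begin{proof}
Write $P=\sum_{k=0}^db_kQ_k$, with $Q_k$ from Lemma~\ref{cheb}. The $Q_k$ are monic, so the linear map from the coefficients of $P$ to $(b_k)$ has determinant $1$. Also $\prod_{k=0}^d\kappa^{d/2-k}=1$. By Minkowski's linear forms theorem, there is $P\ne0$ with coefficients in $\bZ[i]$ and $|\Re b_k|,|\Im b_k|\le\kappa^{d/2-k}$ for all $k$. Off $J$,
\[
|P|\le3(d+1)\kappa^{d/2}\le Re^{-d\delta^2/16}\le R^{1-C_0/32}\le1 .
\]
On $J$, this bound acquires the factor $e^{d\delta}$.
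\end{proof}

\subsection{A lower bound for $F$}

\begin{lemma}\label{lower}
Under the assumptions of Theorem~\ref{T2}, for each $z_0$ with $R\le|z_0|\le2R$ there is $z_1$ such that $|z_1-z_0|\le4H$ and $\log|F(z_1)|\ge|z_1|-E$.
\end{lemma}

\begin{proof}
Let $z_0=r_0e^{i\theta_0}$. If the claim fails, then $|F(re^{i\theta})|\le e^{r-E}$ for $|r-r_0|\le2H$ and $|\theta-\theta_0|\le\delta$. Consider
\[
f(\theta)=\int_{r_0-2H}^{r_0+2H}F(re^{i\theta})e^{-r}\,{\rm d}r=\sum_{n\ge0}\omega_n\chi_ne^{in\theta},\qquad
\chi_n=\int_{r_0-2H}^{r_0+2H}\frac{r^ne^{-r}}{n!}\,{\rm d}r .
\]
We have $|f|\lesssim R^{A+1}$ everywhere, and $|f|\le Re^{-E}$ for $|\theta-\theta_0|\le\delta$.

The purpose of the integration is to make the weights $\chi_n$ exponentially close to $1$. A random variable $X$ with density $r^ne^{-r}/n!$ satisfies
\[
\mathbb E\,e^{s(X-n-1)}=\bigl((1-s)e^s\bigr)^{-n-1}\le e^{(n+1)s^2},\qquad|s|\le\tfrac12 .
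\]
Taking $s=\pm H/(6R)$ and applying Markov's inequality, we get
\[
0\le1-\chi_n\le3e^{-E/12},\qquad|n-r_0|\le H .
\]

Let $P(x)=\sum p_kx^k$ be given by Lemma~\ref{fekete} for the arc $\{e^{-i\theta}\colon|\theta-\theta_0|<\delta\}$. Then $|p_k|\le e^{d\delta}$, and
\[
\sum_{k=0}^dp_k\omega_{n+k}=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)P(e^{-i\theta})e^{-in\theta}\,{\rm d}\theta+\sum_{k=0}^dp_k\omega_{n+k}(1-\chi_{n+k}).
\]
If $[n,n+d]\subset[r_0-H,r_0+H]$, the right-hand side is
\[
O\bigl(R^{A+2-C_0/32}+R^{A+1}e^{d\delta-E/12}\bigr).
\]
By \eqref{param}, its modulus is less than $1$ when $C_0$ is large. The left-hand side is a Gaussian integer, so it vanishes. Thus $\omega$ obeys a recurrence of order $d$ on $[r_0-H,r_0+H]$, contrary to the assumption.
\end{proof}

\subsection{Counting the zeroes}

The passage from Lemma~\ref{lower} to \eqref{local} is standard, compare \cite[Proposition~1]{BBS2}. For $R\le|z_0|\le2R$, put $G(z)=F(z)\exp(-z\bar z_0/|z_0|)$. In $D(z_0,40H)$ we have $0\le|z|-\Re(z\bar z_0/|z_0|)\lesssim E$. Hence
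\begin{equation}\label{G}
\log|G|\lesssim E\quad\text{in }D(z_0,40H),\qquad\log|G(z_1)|\ge-E .
\end{equation}
Jensen's formula and the sub-mean value inequality, in disks centered at $z_1$, now give
\begin{equation}\label{disk}
n_F\bigl(D(z_0,2H)\bigr)\lesssim E,\qquad\int_{D(z_0,2H)}\bigl|\log|F(z)|-|z|\bigr|\,{\rm d}x\,{\rm d}y\lesssim H^2E .
\end{equation}

Take a maximal $H$-separated subset of $\partial K$, and let $m$ be its cardinality. Then $mE\lesssim\gamma((\partial K)_{+H})$, and the disks of radius $2H$ around these points cover $(\partial K)_{+H}$. Mollifying the indicator of $K$, we get a smooth function $0\le\phi\le1$ that coincides with this indicator outside $(\partial K)_{+H/2}$ and satisfies $|\Delta\phi|\lesssim H^{-2}$. By \eqref{disk},
\[
|n_F(K)-\gamma(K)|\le(n_F+\gamma)\bigl((\partial K)_{+H}\bigr)+\frac1{2\pi}\int\bigl|\log|F|-|z|\bigr|\,|\Delta\phi|\,{\rm d}x\,{\rm d}y\lesssim mE .
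\]
This proves Theorem~\ref{T2}.\hfill$\Box$

\subsection{Proof of Corollary \ref{C3}}

For $H=R^{2/3}\log^2R$ we have $H/d\simeq\log^5R$. Suppose that $R$ is large and that $\omega$ obeys a recurrence of order $d$ on an interval $I\subset[R/2,3R]$ of length $H$. Remove a piece of length $d$ from each end of $I$, and call the rest $I'$. Discarding the vanishing extreme coefficients, we obtain on $I'$ a recurrence of order at most $d$ whose first and last coefficients are non-zero.

\medskip\noindent\underline{Case (i)}: On $I'$ we can write
\[
\omega_n=\sum_{\alpha\in\Sigma}q_\alpha(n)\alpha^n,\qquad\sum_{\alpha\in\Sigma}(1+\deg q_\alpha)\le d,
\]
with $\Sigma\subset\bC\setminus\{0\}$ and non-zero polynomials $q_\alpha$. The set $\Sigma$ is not empty, because the support of $\omega$ meets $I'$.

Let $p\le\log^2R$ be a prime. The interval $I'$ contains $d$ consecutive multiples of $p^2$, and $\omega$ vanishes at all of them. Hence the exponential polynomial $m\mapsto\sum_\alpha q_\alpha(p^2m)\alpha^{p^2m}$ vanishes identically. Consequently, for every $\alpha\in\Sigma$ there is $\zeta\ne1$ with $\zeta^{p^2}=1$ and $\alpha\zeta\in\Sigma$.

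List these primes as $p_1,\dots,p_k$, and let $U_j$ be the group of roots of unity of order dividing $(p_1\cdots p_j)^2$. We claim that
\[
|\Sigma\cap\alpha U_j|\ge2^j\qquad\text{for every }\alpha\in\Sigma .
\]
This is clear for $j=0$. For the induction step, take $\zeta$ as above for the prime $p_j$. Then $\zeta\in U_j\setminus U_{j-1}$, so $\alpha U_{j-1}$ and $\alpha\zeta U_{j-1}$ are disjoint subsets of $\alpha U_j$. Each contains at least $2^{j-1}$ points of $\Sigma$, and the claim follows.

Thus $2^k\le d\le R$. This contradicts Chebyshev's bound $k\ge c\log^2R/\log\log R$.

\medskip\noindent\underline{Case (ii)}: A linearly repetitive sequence takes finitely many values. Since $\omega$ is not eventually periodic, some word of length $d$ occurs in it followed by two different letters. Both extended words occur in $I'$. But on $I'$ any $d$ consecutive terms determine the next one, a contradiction.

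\medskip
So Theorem~\ref{T2} applies. The formula for sectors follows by summing \eqref{local} over dyadic annuli.\hfill$\Box$

\section{Proof of Theorem \ref{T4}(i)}

We normalize $F(0)=1$. The bounds on $\omega$ and Cauchy's inequality for the coefficient of index $\lfloor r\rfloor$ give
\begin{equation}\label{MF}
r-\tfrac12\log(r+2)-C\le\log M_F(r)\le r+C .
\end{equation}
Suppose that $F$ is not an exponential function, so that it has zeroes. Suppose also that, for some $K>0$ and some arbitrarily large $R$,
\[
n_F(R)\le m:=K\sqrt R/\log R .
\]
Fix such an $R$. Constants may depend on $F$ and $K$, but not on $R$.

\subsection{Preliminary estimates}

Let $\Pi(z)=\prod_{|\la|\le R}(1-z/\la)$, the product being taken over the zeroes of $F$. Hadamard's theorem and the bound $n_F(t)\lesssim t$ give
\[
F=\Pi e^h,\qquad h(z)=az+O(|z|^2/R)\quad\text{for }|z|\le R/2,
\]
where $h$ is analytic and $a$ depends on $R$. Define $\rho$ by $\log M_\Pi(\rho)=m$. Since $\deg\Pi\le m$, we have $\rho\ge\min|\la|$, and the maximum principle in $|z|>\rho$ yields
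\begin{equation}\label{MPi}
\log M_\Pi(r)\le m\bigl(1+\log_+(r/\rho)\bigr).
\end{equation}

Set
\[
g(r)=r-\max_{|z|=r}\Re h(z),\qquad\widetilde g(t)=\frac1t\int_0^tg(r)\,{\rm d}r .
\]
By \eqref{MF}, for $r\le R/2$,
\[
-C-\sum_{|\la|\le R}\log_-\Bigl|1-\frac r{|\la|}\Bigr|\le g(r)\le\log M_\Pi(r)+C\log R .
\]
For all $s,t>0$ we have $\int_0^t\log_-|1-r/s|\,{\rm d}r\le4t$. Therefore,
\begin{equation}\label{gt}
|\widetilde g(t)|\lesssim m\log(2+t/\rho),\qquad0<t\le R/2 .
\end{equation}
On the other hand, $\widetilde g(t)=\frac12(1-|a|)t+O(t^2/R)$. Taking $t=R^{3/4}$, we find that $|a|=1+O(R^{-1/4})$. After a rotation, we may assume that $a>0$.

\subsection{The curve of maximum modulus}

Following Nazarov \cite[Section~3.2]{HS}, we continue $g$ analytically. Let $0<r\le c_1R$, where $c_1$ is small. A point $re^{i\theta}$ at which $\Re h$ attains its maximum on $|z|=r$ satisfies $|\theta|<1$ and
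\[
e^{i\theta}h'(re^{i\theta})-e^{-i\theta}(h')^*(re^{-i\theta})=0 .
\]
For complex $r$ and $\theta$ with $|r|\le2c_1R$ and $|\theta|\le1$, the left-hand side is analytic and equals $2ia\sin\theta+O(|r|/R)$. By Rouch\'e's theorem it has exactly one zero $\vartheta(r)$ in $|\theta|<1$. This zero depends analytically on $r$ and is $O(|r|/R)$.

Put $\Gamma(\zeta)=\zeta e^{i\vartheta(\zeta)}$. Then
\[
g(\zeta)=\zeta-\tfrac12\bigl[(h\circ\Gamma)(\zeta)+(h\circ\Gamma)^*(\zeta)\bigr]
\]
continues $g$, and hence $\widetilde g$, to the disk $|\zeta|\le c_1R$. There $|g|,|\widetilde g|\lesssim R$. We may also assume that $|\Gamma(\zeta)-\zeta|\le|\zeta|/4$. By Rouch\'e's theorem, $\Gamma(D(0,2t))\supset D(0,t)$ for $2t\le c_1R$.

\subsection{Two applications of the maximum principle}

The function $\Omega(\zeta)=\Re\zeta+2\Re\sqrt{-\zeta}$ is harmonic in the unit disk slit along $[0,1]$. It equals $\zeta$ on the slit, is at least $1$ on $\bT$, and does not exceed $3\sqrt{|\zeta|}$. Put
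\[
R_1=R/\log^2R,\qquad M=m\log(2+R_1/\rho).
\]

In the disk $|\zeta|<c_1R$ slit along the positive ray, the function $\widetilde g(\zeta)/(1+\sqrt{-\zeta/R_1})$ is analytic and is $O(R)$. By \eqref{gt}, it is $O(M)$ on the slit. Hence its modulus is at most $CMR^{\Omega(\zeta/(c_1R))}$. For $|\zeta|\le2R_1$ the exponent is $O(1/\log R)$, so $|\widetilde g|\lesssim M$ there. Since $g=(\zeta\widetilde g)'$ and $g(0)=0$, Cauchy's estimate and Schwarz's lemma give
\[
|g(\zeta)|\lesssim M|\zeta|/R_1,\qquad|\zeta|\le R_1 .
\]

Next consider the subharmonic function $v=\log|\Pi\circ\Gamma|$. By \eqref{MPi}, $v\lesssim M$ on $|\zeta|=R_1$. By \eqref{MF}, for $0\le r\le R_1$,
\[
v(r)=\log|F(\Gamma(r))|-r+g(r)\le C+CMr/R_1 .
\]
Thus $v\le C+CM\Omega(\zeta/R_1)$ in the slit disk of radius $R_1$, and so
\begin{equation}\label{boot}
\log M_\Pi(t)\le C+CM\sqrt{t/R_1},\qquad t\le R_1/2 .
\end{equation}

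This estimate improves itself. If $\rho\le R_1/2$, we take $t=\rho$ and get
\[
m\le C+Cm\sqrt{\rho/R_1}\,\log(2+R_1/\rho).
\]
So in all cases $R_1\lesssim\rho$, whence $M\lesssim m=K\sqrt{R_1}$. Now \eqref{boot} reads $\log M_\Pi(t)\lesssim1+\sqrt t$.

\subsection{Completing the proof}

We apply Jensen's formula to $\Pi$ and let $R\to\infty$. This gives $n_F(t)\lesssim\sqrt t$ for all $t$. Hence $F(z)=e^{\alpha z}G(z)$, where $G$ is a canonical product with $\log M_G(r)\lesssim\sqrt r$. By \eqref{MF}, $|\alpha|=1$, and we rotate so that $\alpha=1$. By \eqref{MF} again, $G$ is bounded on the positive ray.

Thus $G(w^2)$ is an even entire function of some finite exponential type $\sigma$, bounded on $\bR$. By the Cartwright--Levinson theorem \cite[Lecture~17]{Levin}, it has $(2\sigma/\pi+o(1))t$ zeroes in $|w|\le t$. Since $\liminf n_F(R)/\sqrt R=0$, we get $\sigma=0$. By the Phragm\'en--Lindel\"of theorem $G$ is constant, a contradiction.\hfill$\Box$

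\section{Two examples}

\subsection{Proof of Theorem \ref{T4}(ii)}

Call a real sequence \emph{admissible} if all but finitely many of its terms equal $1$.

\begin{lemma}\label{step}
Let $\omega$ be admissible, and let $0<\eta<1$. There is $K$ such that, for every sufficiently large $R$, one can find an admissible $\widetilde\omega$ with $\sup_n|\widetilde\omega_n-\omega_n|\le C\eta$ whose entire function $\widetilde F$ satisfies $n_{\widetilde F}(R)\le K\sqrt R/\log R$. Here $C$ is an absolute constant.
\end{lemma}

To deduce the theorem, assume that $\eps<1$ and start from $(1+\eps/2,1,1,\dots)$. Apply the lemma repeatedly. At step $j$ choose first $\eta_j$, which determines $K_j$, and then a large $R_j>j$ with $\psi(R_j)\ge jK_j$.

By Hurwitz's theorem, a sufficiently small uniform change of the multipliers does not increase the number of zeroes in a given closed disk. So if the $\eta_j$ decrease fast enough, the limiting sequence satisfies $n_F(R_j)\le K_j\sqrt{R_j}/\log R_j$ for all $j$ and stays within $\eps/100$ of the initial one. Then $\omega_0\omega_2\ne\omega_1^2$, so $F$ is not an exponential function.

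\begin{proof}[Proof of Lemma \ref{step}]
We write $z=w^2$ and $w=x+iy$, and put $W=10\sqrt R$. All $o(1)$ terms refer to $W\to\infty$.

\medskip\noindent\underline{A norm that controls the multipliers}: For an even function $S$ analytic on $|w|\le W$, define $\|S\|$ and $\omega_n(S)$ by
\[
\|S\|=\max_{|w|\le W}|S(w)|e^{-3y^2/2},\qquad e^zS(\sqrt z)=\sum_{n\ge0}\omega_n(S)\frac{z^n}{n!}.
\]
Clearly $|\omega_0(S)|\le\|S\|$. Since $|e^z|=e^{|z|-2y^2}$, Cauchy's formula on $|z|=n$ gives
\begin{equation}\label{coef}
|\omega_n(S)|\le\|S\|\,\frac{n!\,e^n}{n^n}\int_{-\pi}^\pi e^{-\frac n2\sin^2\frac\theta2}\,\frac{{\rm d}\theta}{2\pi}\le C\|S\|,\qquad1\le n\le W^2 .
\end{equation}
On $|z|=W^2$, it gives
\begin{equation}\label{tail}
|\omega_n(S)|/n!\le\|S\|\,e^{W^2}W^{-2n},\qquad n\ge0 .
\end{equation}

The given sequence is $\omega_n(S_0)$, where
\[
S_0(w)=1+p(w^2)e^{-w^2}=1+\int_\bR q(\xi)e^{-\xi^2/4}\cos(\xi w)\,{\rm d}\xi
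\]
with real polynomials $p$ and $q$. Let $b(w)$ be the last integral restricted to $[-\sigma,\sigma]$. Since $|\xi y|\le\frac32y^2+\frac16\xi^2$, we can fix $\sigma\ge1$ so that $\|S_0-1-b\|\le\eta$ for all $W$. We have $b(w)=O(e^{\sigma|y|})$, and integration by parts shows that $b(w)e^{-3y^2/2}\to0$ as $w\to\infty$. Put $\tau=4\sigma$, and fix $\beta>0$ such that $\beta e^{2\tau|y|}\le\eta e^{3y^2/2}$ for all $y$. None of these choices depends on $W$.

\medskip\noindent\underline{A slowly growing phase}: Let $L=\frac1{100}\log W$ and $Y=W^{1/5}$. Define an odd entire function $\Phi$ by
\[
\Phi'(w)=\frac1L+\Bigl(\frac{\sin(Lw/W)}{Lw/W}\Bigr)^2 .
\]
It plays the part of the Gaussian integral in Nazarov's subharmonic example \cite[Section~4.2]{HS}. On the real axis $1/L\le\Phi'\le2$, and $\Phi'(x)\ge\frac12$ for $|x|\le W^{3/4}$. Moreover,
\begin{equation}\label{Phi1}
\Phi(W)\le3W/L,\qquad|\Im\Phi(w)|\le W^{1/10}|y|\quad\text{for }|w|\le W,
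\end{equation}
the latter because $|\Phi'|\le1+e^{2L}$ in this disk. In the strip $|y|\le3Y$ we have $|\Phi''|\lesssim L/W$, so that, uniformly,
\begin{equation}\label{Phi2}
\Phi(x+iy)=\Phi(x)+iy\Phi'(x)+o(1).
\end{equation}

Consider the even entire function
\[
T(w)=1+b(w)e^{-w^2/W}+\beta\cos\tau\Phi(w).
\]
In the strip $|y|\le3Y$, the middle term is $O(e^{\sigma|y|})$, and it is $o(1)$ when $|x|\ge W^{3/4}$. For $Y\le y\le3Y$, by \eqref{Phi2}, $|e^{-i\tau\Phi}|$ is always at least $\frac12e^{Y/L}$, and is at least $\frac12e^{2\sigma y}$ when $|x|\le W^{3/4}$. Therefore,
\begin{equation}\label{dom}
T=\tfrac12\beta\,e^{-i\tau\Phi+\phi},\qquad|\phi|\le W^{-3},\qquad Y\le y\le3Y,
\end{equation}
where $\phi$ is analytic and $\phi(-\bar w)=\overline{\phi(w)}$.

\medskip\noindent\underline{Removing the zeroes away from the real axis}: Represent $\phi$ by Cauchy's integral over the boundary of the rectangle $\{|x|\le2W,\ Y\le y\le3Y\}$. Write $\phi=\phi_1+\phi_2$, where $\phi_2$ comes from the lower side and $\phi_1$ from the other three. In the strip $|x|<2W$, the function $\phi_1$ is analytic for $y<3Y$, and $\phi_2$ is analytic for $y>Y$. For $|x|\le W$, they are $O(W^{-2})$ when $y\le2Y$ and $y\ge2Y$, respectively. Both inherit the symmetry of $\phi$.

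For $|x|<2W$, set
\[
S(w)=\begin{cases}
T(w)\exp\bigl[-\phi_1(w)-\phi_1(-w)\bigr],&|y|<3Y,\\[2pt]
\frac12\beta\exp\bigl[-i\tau\Phi(w)+\phi_2(w)-\phi_1(-w)\bigr],&y>Y,\\[2pt]
S(-w),&y<-Y .
\end{cases}
\]
By \eqref{dom}, the definitions agree on the overlaps. The function $S$ is analytic, even, and real on $\bR$, and it has no zeroes with $|y|>Y$.

Let us estimate $\|S-1-b\|$. For $|y|\le2Y$ we have $S=T(1+O(W^{-2}))$ and
\[
|T-1-b|\,e^{-3y^2/2}\le|b|e^{-3y^2/2}\,\bigl|1-e^{-w^2/W}\bigr|+2\eta\le o(1)+2\eta .
\]
Here we used that $1-e^{-w^2/W}$ is bounded in this strip and tends to zero locally uniformly. For $|y|\ge2Y$ and $|w|\le W$, both $|S|$ and $|1+b|$ are at most $e^{y^2}$, by \eqref{Phi1}. Hence $\|S-S_0\|\le4\eta$ for large $W$.

Put $\widetilde\omega_n=\omega_n(S)$ for $n\le W^2$, and $\widetilde\omega_n=\omega_n=1$ for $n>W^2$. By \eqref{coef}, $|\widetilde\omega_n-\omega_n|\le C\eta$. By \eqref{tail}, applied to $S-S_0$,
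\begin{equation}\label{close}
\bigl|\widetilde F(w^2)-e^{w^2}S(w)\bigr|\le4e^{W^2}\sum_{n>W^2}9^{-n}\le e^{-W^2},\qquad|w|\le W/3 .
\end{equation}

\medskip\noindent\underline{Counting the zeroes}: Choose $x_0\in[W/10,W/5]$ with $\tau\Phi(x_0)\in2\pi\bZ$. On the segments $x=\pm x_0$, $|y|\le2Y$, formula \eqref{Phi2} gives $\cos\tau\Phi=(1+o(1))\cosh(\tau y\Phi'(x_0))$. So $\Re T\ge\frac12$ there. By \eqref{dom} and the argument principle, $T$ has $2\tau\Phi(x_0)/\pi+O(1)$ zeroes in the rectangle $\{|x|\le x_0,\ |y|\le2Y\}$. These are all the zeroes of $S$ in the square $\{|x|,|y|\le x_0\}$.

This square lies in $|w|\le W/3$. On its boundary,
\[
\log|e^{w^2}S(w)|\ge-W^2/25-O(W^{11/10})>-W^2 .
\]
By \eqref{close} and Rouch\'e's theorem, $\widetilde F(w^2)$ has as many zeroes in the square as $S$. The square contains the disk $|w|\le\sqrt R$, so \eqref{Phi1} gives $n_{\widetilde F}(R)\lesssim\tau W/L\lesssim\tau\sqrt R/\log R$.
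\end{proof}

\subsection{Sharpness of Theorem \ref{T2}}

Take $A=0$ and a large $C_0$. Let $H(R)=C_0R^{2/3}\log^{1/3}R$ be the smallest scale allowed in Theorem~\ref{T2}, and let $d(R)$ be the corresponding order.

\begin{proposition}
There is a sequence $\omega_n\in\{0,\pm1\}$ that satisfies the assumptions of Theorem~\ref{T2} with $H=H(R)$ for all large $R$, and for which
\[
n_F\bigl(D(R_j,1)\bigr)\ge\bigl\lfloor R_j^{1/3}/\log^2R_j\bigr\rfloor
\]
along a sequence $R_j\to\infty$.
\end{proposition}

For a disk of radius $1$ and $H\ge1$, estimate \eqref{local} allows only $O(H^2/R)$ zeroes. So for this sequence \eqref{local} fails on every scale $1\le H=o(R^{2/3}/\log R)$.

\begin{proof}
We use the pigeonhole principle, as in the classical construction of polynomials with small coefficients and a zero of high order. For small $n$ put $\omega_n=1$. For large $j$ we define $\omega$ on $I_j=[4^j,4^{j+1})$ as follows. Let
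\[
R=R_j=2\cdot4^j,\qquad m=\lfloor R^{1/3}/\log^2R\rfloor,\qquad\eta=\exp(-R^{1/3}\log^2R).
\]
Let $\omega=\xi-\xi'$, where $\xi$ and $\xi'$ are independent and uniformly distributed $\{0,1\}$-valued words on $I_j$.

The $m$ numbers $e^{-R}\sum_{n\in I_j}\xi_nR^{n-k}/(n-k)!$, $0\le k<m$, form a point of $[0,1]^m$. Split this cube into at most $e^{2R^{2/3}}$ cells of side at most $\eta$. By the Cauchy--Schwarz inequality, $\xi$ and $\xi'$ fall into the same cell with probability at least $e^{-2R^{2/3}}$.

Next we count the words that obey a recurrence of order $s$ on a given interval. The difference of two such words obeys a recurrence of order $2s$. So they coincide if their first $2s$ and last $2s$ letters do, and there are at most $3^{4s}$ such words over $\{0,\pm1\}$. A given word of length $l$ occurs at a given place with probability at most $2^{-l}$.

Take $s=100\,d(R)$ and $l=\lfloor H(R)/100\rfloor$. By \eqref{param}, the probability that $\omega$ obeys a recurrence of order $s$ on some block of $l$ consecutive integers in $I_j$ is at most
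\[
2R\cdot3^{4s}2^{-l}\le e^{-cH(R)}<e^{-2R^{2/3}} .
\]
We fix an outcome in which this does not happen and $\xi$, $\xi'$ share a cell.

For any large $R'$, at least half of an interval of length $H(R')$ in $[R'/2,3R']$ lies in a single $I_j$, and then $R'/4\le R_j\le6R'$. So $\omega$ satisfies the assumptions of Theorem~\ref{T2}.

Return to $R=R_j$. For $k<m$, the indices outside $I_j$ contribute $O(e^{R-cR})$ to $F^{(k)}(R)$, and so $|F^{(k)}(R)|\le2\eta e^R$. Hence the Taylor polynomial $P$ of $F$ at $R$ of degree $m-1$ satisfies $|P|\le6\eta e^R$ in $D(R,1)$.

Finally, we use Cartan's estimate \cite[Lecture~11]{Levin}. It says that if $f$ is analytic on $|z|\le2er$ and $f(0)=1$, then, for $0<\eps<\frac12$,
\[
\log|f|\ge-C\log(1/\eps)\log M_f(2er)
\]
on $|z|\le r$, outside disks whose radii add up to at most $\eps r$. Apply it to $G(z_1+z)/G(z_1)$, with $G$ from \eqref{G}, $z_0=R$, $r=5H$, and $\eps=1/(100H)$, where $H=H(R)$. We obtain a circle $|z-R|=t<1$ on which
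\[
|F|\ge\exp\bigl(R-CR^{1/3}\log^{5/3}R\bigr)>|P| .
\]
By Rouch\'e's theorem, $F$ has as many zeroes inside this circle as $F-P$, that is, at least $m$.
\end{proof}

\end{document}
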